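\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Card}{Card}

\title{Birecurrent sets and orthogonal complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Perrin's theorem that a birecurrent set of
words is completely reducible over any field of characteristic zero.
We assign positive weights to the states of the minimal automata of
the set and of its reversal. Over the complex numbers, these weights
define an inner product for which the orthogonal complement of every
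invariant subspace is invariant, by an application of Pythagoras'
theorem. The proof uses no semigroup theory and no representation
theory of groups or algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

A rational set of words determines a finite dimensional vector space,
spanned by the characteristic series of its residuals, on which the
letters act linearly. The set is called completely reducible when
every invariant subspace of this space has an invariant complement.
Reutenauer showed in~\cite{Reutenauer1981} that, in characteristic
zero, this is the case for the submonoid generated by a rational bifix
code. The main result of Perrin's paper~\cite{Perrin2013} extends this
to all birecurrent sets, that is, to the sets $X$ such that both $X$
and its reversal have a strongly connected minimal automaton.

The earlier proofs rest on the structure of the syntactic monoid.
Reutenauer's argument shows that the syntactic algebra has zero
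radical. Perrin's follows the proof given for bifix codes
in~\cite{BerstelPerrinReutenauer2009}. After a reduction to sets
containing the empty word, it describes the minimal or $0$-minimal
ideal by means of Green's relations and finds there an idempotent $e$
which fixes the initial state and the set of terminal states. It then
applies Maschke's theorem to the group at $e$, and returns to the
whole space through a theorem on condensed modules. Later, Dolce,
Perrin, Restivo, Reutenauer and Rindone~\cite{Dolce2018} derived the
result from a characterization of complete reducibility in terms of
the syntactic monoid.

In this paper we dispense with all of these steps, and the syntactic
monoid does not appear. We use the two strongly connected automata
only through a positive eigenvector of each adjacency matrix. The two
eigenvectors give a positive definite quadratic form $N$ on
endomorphisms which satisfies
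\[
\sum_{a\in A}N(ax)=\sum_{a\in A}N(xa),
\]
where $A$ is the alphabet. When $x$ is the orthogonal projection whose
kernel is an invariant subspace, this identity and Pythagoras' theorem
show at once that $x$ commutes with the letters. Besides being shorter,
the argument exhibits the complements: over $\C$, one inner product,
read on the minimal automaton of the reversal, gives all of them.

Several of the ideas involved come from elsewhere. Taking orthogonal
complements is the classical unitary trick for finite and compact
groups. Weighting the states of an automaton by a Perron eigenvector
is familiar from Friedman's work on road
coloring~\cite{Friedman1990}. The computation with projections is a
weighted form of a known fact of operator theory: a subspace invariant
under the Kraus operators of a unital quantum channel has an invariant
orthogonal complement (see Kribs~\cite[Lemma 2.3]{Kribs2003},
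and~\cite{CarbonePautrat2016} for the decomposition of general
channels). Our contribution is the observation that birecurrence
supplies exactly the two systems of weights which this computation
needs. We prove all the statements that we use, apart from elementary
linear algebra and field theory.

Section~\ref{sectionMatrices} contains a sufficient condition for the
complete reducibility of a linear action
(Theorem~\ref{theoremOrbits}). In Section~\ref{sectionBirecurrent} we
check that birecurrent sets satisfy it, which gives Perrin's theorem
(Theorem~\ref{theoremBirecurrent}).

\section{Completely reducible actions}\label{sectionMatrices}

We first define recurrent orbits and attach weights to them. We then
prove the condition for complete reducibility, over $\C$ in the second
part and over any field of characteristic zero in the third.

\subsection{Recurrent orbits}

Let $A$ be a finite alphabet and let $V$ be a finite dimensional
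vector space over a field $K$. Suppose that each letter $a\in A$ acts
on $V$ by an endomorphism, also denoted $a$. A subspace $W$ is
\emph{invariant} if $Wa\subset W$ for all $a\in A$. The action is
\emph{completely reducible} if each invariant subspace has an
invariant complement.

All linear maps are written on the right. Thus $v\ell$ is the value at
$v$ of a linear form $\ell\in V^*$, and the letters act on the left on
$V^*$ by the rule $v(a\ell)=(va)\ell$.

A \emph{recurrent orbit} in $V$ is a finite nonempty set $R$ of
nonzero vectors such that
\begin{enumerate}
\item[(i)] $ra\in R\cup\{0\}$ for all $r\in R$ and $a\in A$,
\item[(ii)] the graph on $R$ with an edge from $r$ to $ra$ whenever
  $ra\ne0$ is strongly connected.
\end{enumerate}
Recurrent orbits in $V^*$ are defined in the same way, with $a\ell$ in
place of $ra$. The following lemma, with the same proof, applies to
them also.

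\begin{lemma}\label{lemmaWeights}
Let $R$ be a recurrent orbit in $V$. There are real weights
$\sigma(r)>0$, for $r\in R$, and a real number $\rho$ such that
\begin{equation}\label{eqWeights}
\sum_{a\in A}\sum_{r\in R}\sigma(r)F(ra)=\rho\sum_{r\in R}\sigma(r)F(r)
\end{equation}
for every function $F:V\to\R$ with $F(0)=0$.
\end{lemma}

\begin{proof}
Let $B$ be the $R\times R$-matrix with
$B_{r,s}=\Card\{a\in A\mid ra=s\}$. The left side
of~\eqref{eqWeights} equals $\sum_{s\in R}(\sigma B)(s)F(s)$, so we
need a positive row vector $\sigma$ with $\sigma B=\rho\sigma$.

Its existence is part of the Perron--Frobenius theorem, and we recall
Wielandt's argument~\cite{Wielandt1950}. By compactness, there is a
largest $\rho\ge0$ such that $yB\ge\rho y$ for some probability vector
$y$. By (ii), all entries of $P=(I+B)^{\Card(R)}$ are positive, and so
are those of $\sigma=yP$. If $yB\ne\rho y$, then all entries of
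$\sigma B-\rho\sigma=(yB-\rho y)P$ are positive, contrary to the
maximality of $\rho$. Hence $yB=\rho y$ and $\sigma B=\rho\sigma$.
\end{proof}

\subsection{Orthogonal complements}

The next statement is the heart of the proof.

\begin{proposition}\label{propositionOrthogonal}
Let $K=\C$. Assume that $V$ is spanned by a recurrent orbit $R$ and
that $V^*$ is spanned by a recurrent orbit $L$. Let $\tau$ be weights
on $L$ given by Lemma~\ref{lemmaWeights}, and give $V$ the inner
product
\[
\langle v,v'\rangle=\sum_{\ell\in L}\tau(\ell)\,(v\ell)\,\overline{(v'\ell)}.
\]
Then the orthogonal projection onto any invariant subspace $W$
commutes with the letters. In particular, $W^\perp$ is invariant.
\end{proposition}

\begin{proof}
The form is positive definite because $L$ spans $V^*$. Let $\sigma$ be
weights on $R$ given by Lemma~\ref{lemmaWeights}, and let $\rho,\rho'$
be the numbers associated with $\sigma,\tau$. For $x\in\End(V)$, set
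\[
N(x)=\sum_{r\in R}\sigma(r)\|rx\|^2
    =\sum_{r\in R}\sum_{\ell\in L}\sigma(r)\tau(\ell)\,|rx\ell|^2.
\]
Since $R$ spans $V$, we have $N(x)>0$ for $x\ne0$.
Equation~\eqref{eqWeights}, applied to the sum over $r$ and then to
the sum over $\ell$, gives
\[
\sum_{a\in A}N(ax)=\rho N(x),\qquad \sum_{a\in A}N(xa)=\rho'N(x).
\]
Taking $x=1$, we find $\rho=\rho'$. Therefore
\begin{equation}\label{eqBalance}
\sum_{a\in A}N(ax)=\sum_{a\in A}N(xa)\qquad\text{for all }x\in\End(V).
\end{equation}

Let $p$ be the orthogonal projection onto $W$ and let $q=1-p$. The
invariance of $W$ means that $paq=0$, that is, $qaq=aq$, for each
letter $a$. By Pythagoras' theorem, $N(x)=N(xp)+N(xq)$ for every $x$.
For $x=qa$, this reads
\[
N(qa)=N(qap)+N(aq).
\]
Summing over $a$ and using~\eqref{eqBalance}, we obtain
$\sum_{a\in A}N(qap)=0$. Thus $qap=0$ for each $a$, and so
$ap=pap=pa$.
\end{proof}

\subsection{Fields of characteristic zero}

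The passage from $\C$ to other fields is an instance of the Lefschetz
principle.

\begin{theorem}\label{theoremOrbits}
Let $K$ be a field of characteristic $0$. If each of the spaces $V$
and $V^*$ is spanned by a recurrent orbit, then the action on $V$ is
completely reducible.
\end{theorem}

\begin{proof}
Let $W$ be an invariant subspace. Choose a basis of $V$ whose first
$k$ vectors form a basis of $W$. The projections onto $W$ are the
matrices
\[
p=\begin{bmatrix}I_k&0\\Y&0\end{bmatrix},
\]
and the conditions $ap=pa$, for $a\in A$, form a system of linear
equations in the entries of $Y$. It is enough to solve this system,
since the kernel of $p$ is then an invariant complement of $W$.

Let $K_0$ be the subfield of $K$ generated by the entries of the
matrices of the letters and by the coordinates of the elements of the
two orbits. Being finitely generated and of characteristic $0$, it can
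be identified with a subfield of $\C$. Over $\C$, the two orbits are
still recurrent and spanning, and the first $k$ basis vectors still
span an invariant subspace. By
Proposition~\ref{propositionOrthogonal}, the system has a solution in
$\C$. Since it is linear with coefficients in $K_0$, it has a solution
in $K_0\subset K$.
\end{proof}

\section{Birecurrent sets}\label{sectionBirecurrent}

In the first part of this section we recall the definitions and state
the theorem. In the second we prove it, by recognizing two recurrent
orbits in the two minimal automata, and we work out an example.

\subsection{Main result}

Let $X\subset A^*$ be a nonempty rational set. The states of its
\emph{minimal automaton} are the nonempty \emph{residuals}
$u^{-1}X=\{w\in A^*\mid uw\in X\}$, which are finite in number. A
letter $a$ leads from $u^{-1}X$ to $(ua)^{-1}X$ when the latter is not
empty. The set $X$ is \emph{recurrent} if this automaton is strongly
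connected. We write $\tilde w$ for the word $w$ read backwards and set
$\tilde X=\{\tilde w\mid w\in X\}$. The set $X$ is \emph{birecurrent}
if both $X$ and $\tilde X$ are recurrent.

A \emph{series} is a map $f:A^*\to K$, whose value at $w$ is written
$(f,w)$. Words act on series by $(f\cdot u,w)=(f,uw)$. Let $S$ be the
characteristic series of $X$. Then $S\cdot u$ is the characteristic
series of $u^{-1}X$. The \emph{syntactic space} of $X$ is the finite
dimensional space $V$ spanned by the series $S\cdot u$ for
$u\in A^*$. The action of the letters on $V$ is the \emph{syntactic
representation}, and $X$ is \emph{completely reducible} if this action
is completely reducible.

The following is Theorem 5.2 of~\cite{Perrin2013}.

\begin{theorem}\label{theoremBirecurrent}
Over a field of characteristic $0$, every birecurrent set is
completely reducible.
\end{theorem}

As in~\cite{Perrin2013}, one recovers the result
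of~\cite{Reutenauer1981}.

\begin{corollary}
If $Z$ is a rational bifix code, then $Z^*$ is completely reducible in
characteristic $0$.
\end{corollary}

\begin{proof}
If $u^{-1}Z^*$ contains a word $w$, then $(uw)^{-1}Z^*=Z^*$ because
$Z$ is a prefix code. Thus every state leads back to the initial one
and $Z^*$ is recurrent. The same holds for its reversal, since
$\tilde Z$ is also a prefix code.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{theoremBirecurrent}]
Let $X$ be birecurrent, with characteristic series $S$ and syntactic
space $V$. The nonzero series $S\cdot u$ form a set $R$ which spans
$V$. With the action of the letters, $R$ is the minimal automaton of
$X$. Hence it is a recurrent orbit.

For $w\in A^*$, let $\ell_w$ be the linear form $f\mapsto(f,w)$ on
$V$, and let $L$ be the set of the nonzero forms $\ell_w$. It spans
$V^*$, since a series annihilated by every $\ell_w$ is zero. The value
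of $\ell_w$ at $S\cdot u$ is $1$ if
$\tilde u\in\tilde w^{-1}\tilde X$ and $0$ otherwise. Consequently
$\ell_w\mapsto\tilde w^{-1}\tilde X$ is a well-defined bijection from
$L$ onto the set of nonempty residuals of $\tilde X$. Since
$a\ell_w=\ell_{aw}$ and the reversal of $aw$ is $\tilde wa$, this
bijection identifies $L$, with the action of the letters, with the
minimal automaton of $\tilde X$. Hence $L$ is a recurrent orbit, and
Theorem~\ref{theoremOrbits} applies.
\end{proof}

\begin{example}
We take the four-state automaton of~\cite[Section 5.2]{Perrin2013},
with initial state $1$, terminal states $1,2$ and the transitions
given below on the left. Let $r_i\in R$ be the series corresponding to
the state $i$. The orbit $L$ has four elements, written $12$, $23$,
$34$ and $14$, where $ij$ takes the value $1$ on $r_i,r_j$ and $0$ on
the two other series. The action on $L$ and its weights, for which
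$\rho'=2$, are given on the right.
\[
\begin{array}{c|cccc}
 &1&2&3&4\\ \hline
a&2&3&4&1\\
b&3&3&1&1
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
    &12&23&34&14\\ \hline
a   &14&12&23&34\\
b   &34&12&12&34\\ \hline
\tau&2 &1 &2 &1
\end{array}
\]
The space $V$ has dimension $3$, and the vector $v=r_1+r_3=r_2+r_4$ is
fixed by both letters. One has $\langle r_i,v\rangle=3$ for each $i$.
The orthogonal complement of $v$ therefore consists of the vectors
$\sum\alpha_ir_i$ with $\sum\alpha_i=0$. This is the invariant
complement obtained in~\cite{Perrin2013}.
\end{example}

Note that the proof depends on positivity. It covers
Theorem~\ref{theoremBirecurrent} as stated in~\cite{Perrin2013}, but
it gives no information in characteristic $p>0$, where the group of
the syntactic monoid plays a role.

\begin{thebibliography}{9}

\bibitem{BerstelPerrinReutenauer2009}
J.~Berstel, D.~Perrin and C.~Reutenauer.
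\newblock \emph{Codes and Automata}.
\newblock Cambridge University Press, 2009.

\bibitem{CarbonePautrat2016}
R.~Carbone and Y.~Pautrat.
\newblock Irreducible decompositions and stationary states of quantum
channels.
\newblock \emph{Rep. Math. Phys.} 77, 2016. arXiv:1507.08404.

\bibitem{Dolce2018}
F.~Dolce, D.~Perrin, A.~Restivo, C.~Reutenauer and G.~Rindone.
\newblock Birecurrent sets.
\newblock \emph{Internat. J. Algebra Comput.} 28, 2018.
arXiv:1703.10081.

\bibitem{Friedman1990}
J.~Friedman.
\newblock On the road coloring problem.
\newblock \emph{Proc. Amer. Math. Soc.} 110:1133--1135, 1990.

\bibitem{Kribs2003}
D.~W. Kribs.
\newblock Quantum channels, wavelets, dilations and representations of
$\mathcal O_n$.
\newblock \emph{Proc. Edinb. Math. Soc.} 46, 2003. arXiv:math/0309390.

\bibitem{Perrin2013}
D.~Perrin.
\newblock Completely reducible sets.
\newblock \emph{Internat. J. Algebra Comput.} 23, 2013.
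arXiv:1209.2035 (the numbering used here is that of the arXiv text).

\bibitem{Reutenauer1981}
C.~Reutenauer.
\newblock Semisimplicity of the algebra associated to a biprefix code.
\newblock \emph{Semigroup Forum} 23:327--342, 1981.

\bibitem{Wielandt1950}
H.~Wielandt.
\newblock Unzerlegbare, nicht negative Matrizen.
\newblock \emph{Math. Z.} 52:642--648, 1950.

\end{thebibliography}

\end{document}
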